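\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\hgt}{\operatorname{ht}}
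\newcommand{\nil}{\operatorname{nil}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{Nilpotent Models and Poincar\'e Series for Products of Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ and $J$ be proper ideals of a regular local ring $R$ of any dimension and characteristic. We prove that $R/IJ$ is Golod whenever it has codepth at most $3$, and whenever $I+J$ has height at most $2$. These are the first cases of a sharp general bound: for $m \geq 1$, if the codepth is at most $2m+1$ or the height is at most $2m$, then the Koszul complex of $R/IJ$ has a model in which all products of $m+1$ elements of positive degree vanish. In the opposite direction, we show that if $R$ contains a field, then every proper ideal $I$ of height at least $4$ contains an ideal $J$ such that the Poincar\'e series of $R/IJ$ is transcendental.
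\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a Noetherian local ring with residue field $k$, embedding dimension $e$, and Koszul complex $K^B$. By a result of Serre, the Poincar\'e series $P^B_k(t) = \sum_i \dim_k \Tor_i^B(k,k)\,t^i$ is bounded term by term by
\begin{equation}\label{eq:serre}
\frac{(1+t)^e}{1-\sum_{j \geq 1} \dim_k H_j(K^B)\, t^{j+1}}.
\end{equation}
The ring $B$ is called Golod if the bound is attained. Golod \cite{golod} showed that this happens precisely when $K^B$ carries a trivial Massey operation, and Avramov \cite{avramov-golod} recast the condition in homotopical terms: up to quasi-isomorphism, $K^B$ is an algebra in which any two elements of positive degree multiply to zero. It is not enough for such products to vanish in homology \cite{katthan}.

Welker asked whether a product $IJ$ of proper ideals in a regular ring $R$ always defines a Golod ring. Herzog and Huneke \cite{herzog-huneke} proved this for powers of homogeneous ideals in characteristic zero, but De Stefani \cite{destefani} found a counterexample in four variables. VandeBogert \cite{vandebogert} then showed that every proper ideal $I$ of height at least $4$ contains an ideal $J$ with $IJ$ not Golod. For $\dim R = 3$, the answer is positive. This was proved for monomial ideals by Dao and De Stefani \cite{dao-destefani}, for multiples of the maximal ideal $\m$ in \cite{vandebogert}, and recently in general by Limbu and Vraciu \cite{limbu-vraciu}. The latter authors also observe that, in any dimension, $\m I$ is Golod if $I \subseteq \m^2$ and $\pd_R R/\m I \leq 3$.

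These results leave two basic problems. Which homological property, if any, is shared by all products of ideals once $\dim R \geq 4$? And do products at least retain the best known consequence of Golodness, the rationality of the Poincar\'e series? We address both. For the first, we use the \emph{nilpotency} $\nil(B)$. This is the least $m$ such that, after an extension of the residue field, $K^B$ is quasi-isomorphic to a connected DG-algebra $E$ with $(E_+)^{m+1}=0$ (see Definition \ref{def:nil}). Rings of nilpotency at most $1$ are Golod, while a complete intersection of codepth $c$ has nilpotency $c$. For products, the nilpotency is at most half the codepth as soon as the latter is at least $2$, and it is also bounded in terms of height alone.

\begin{thmA}
Let $I$ and $J$ be proper ideals of a regular local ring $R$, and let $m \geq 1$. If
$$\pd_R R/IJ \leq 2m+1 \qquad \textrm{or} \qquad \hgt(I+J) \leq 2m,$$
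then $\nil(R/IJ) \leq m$. In particular, $R/IJ$ is Golod if $\pd_R R/IJ \leq 3$ or $\hgt(I+J) \leq 2$.
\end{thmA}

Taking $m=1$ and $\dim R = 3$ recovers the theorem of Limbu and Vraciu, which is not used in our proof. The height condition puts no restriction on depth or embedded primes. For instance, it shows that all powers $I^n$, $n \geq 2$, of an arbitrary ideal of height $2$ are Golod, in every characteristic. For each $m$, neither $2m+1$ nor $2m$ can be increased (Corollary \ref{cor:ci} and Proposition \ref{prop:odd}).

The second problem has a negative answer, and the failure occurs inside every ideal of height at least $4$.

\begin{thmB}
Let $R$ be a regular local ring containing a field, and let $I$ be a proper ideal of height at least $4$. Then there is an ideal $J \subseteq I$ such that $P^{R/IJ}_k(t)$ is transcendental over $\mathbb{Q}(t)$.
\end{thmB}

The first ring with a transcendental Poincar\'e series is due to Anick \cite{anick}, and Roos \cite{roos} gave an example of embedding dimension $4$. Theorem B places such rings among products with one factor prescribed. For example, $\m J$ is Golod for every proper ideal $J$ in three variables, but can have a transcendental Poincar\'e series in four.

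The main step toward Theorem A is the construction of a model in which any two elements \emph{of degree one} multiply to zero. We obtain it by specializing the generic product of two ideals, with coefficients in an arbitrary $R/(I+J)$-algebra. Taking a big Cohen--Macaulay algebra as coefficients gives the height bound. Taking the residue field, and proving one further vanishing statement in top degree, gives the codepth bound. Under the dictionary of Avramov and Halperin \cite{looking-glass}, products thus resemble spaces with free fundamental group, and Theorem A is a counterpart of Dranishnikov's bound on the Lusternik--Schnirelmann category of such spaces \cite{dranishnikov}. For Theorem B we start, as in \cite{vandebogert}, from a regular sequence in $\m I$. We substitute it into an arbitrary homogeneous ideal and compute the Koszul complex of the resulting product up to quasi-isomorphism.

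Section \ref{sec:background} collects what we need about DG-algebras and defines nilpotency. Section \ref{sec:golod} contains the proof of Theorem A, along with a formality result in codepth $4$. In Section \ref{sec:wild} we prove Theorem B, show that the bounds of Theorem A are optimal, and end with two questions.

\section{Golod Rings and DG-Algebra Models}\label{sec:background}

This section fixes our conventions and introduces the invariant appearing in Theorem A. A general reference for the constructions below is \cite[Sections 1 and 2]{avramov-ifr}.

\begin{notation}
Throughout, $(R,\m,k)$ is a regular local ring and $K$ is the Koszul complex on a regular system of parameters. For a quotient $B$ of $R$, we put $K^B = B \otimes_R K$, so that $H(K^B) = \Tor^R(B,k)$. Statements about homogeneous ideals in polynomial rings are obtained by localizing at the irrelevant ideal.

All DG-algebras are nonnegatively graded and graded commutative, with elements of odd degree squaring to zero, and have a differential $\partial$ of degree $-1$. We write $E_+$ for the part of $E$ in positive degrees and $Z_i(E)$ for the cycles of degree $i$. A \emph{semifree extension} $E[X]$ is obtained from $E$ by successively adjoining exterior variables of odd degree and polynomial variables of even degree. The set $X$ may be infinite.
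\end{notation}

\begin{remark}\label{rem:semifree}
We use two standard properties of a morphism $E \to E'$ of DG-algebras.
\begin{enumerate}[(a)]
\item If it is bijective on $H_0$ and surjective on $H_1$, then it extends to a quasi-isomorphism $E[X] \to E'$ with $X$ in degrees $\geq 2$. Indeed, for $n = 2,3,\dots$ one adjoins variables of degree $n$ to kill the kernel on $H_{n-1}$ and to make the map on $H_n$ surjective.
\item If it is a quasi-isomorphism, then so is $E[X] \to E' \otimes_E E[X]$ for every semifree extension $E[X]$.
\end{enumerate}
\end{remark}

A \emph{DG-algebra resolution} of a quotient $B$ of $R$ is a quasi-isomorphism $F \to B$ of DG $R$-algebras with each $F_i$ free over $R$, possibly of infinite rank. Any two of them receive quasi-isomorphisms from a third, so $F \otimes_R k$ is well defined up to quasi-isomorphism. It is linked to the Koszul complex by the quasi-isomorphisms
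$$K^B \longleftarrow F \otimes_R K \longrightarrow F \otimes_R k.$$
A DG-algebra $E$ over a field $\ell$ is \emph{connected} if $E_0 = \ell$ and $\partial E_1 = 0$.

\begin{definition}\label{def:nil}
Let $B$ be a quotient of $R$ by an ideal contained in $\m^2$, with DG-algebra resolution $F$. The \emph{nilpotency} $\nil(B)$ is the least $m$ with the following property: for some field extension $\ell$ of $k$, the algebra $F \otimes_R \ell$ is linked by quasi-isomorphisms of DG $\ell$-algebras to a connected DG-algebra $E$ with $(E_+)^{m+1} = 0$.
\end{definition}

For a DG-algebra $E$ with finite-dimensional homology and with $H_0(E)$ a field $\ell$, set $P^E(t) = \sum_i \dim_\ell \Tor^E_i(\ell,\ell)\,t^i$. This series is unchanged by quasi-isomorphisms and by extension of the ground field. For $B$ as in Definition \ref{def:nil}, a theorem of Avramov \cite{avramov-hopf} gives
\begin{equation}\label{eq:koszul}
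P^B_k(t) = (1+t)^{\dim R}\, P^{K^B}(t).
\end{equation}
Suppose $E$ is connected and $W$ is a finite-dimensional, positively graded vector space with Hilbert series $W(t)$. We write $E \ltimes W$ for the DG-algebra $E \oplus W$ with $\partial W = 0$ and $W \cdot (E_+ \oplus W) = 0$. Cut each word in its reduced bar construction at the letters lying in $W$. This identifies the bar construction, as a complex, with $\bigoplus_{n \geq 0} \overline{\mathrm{B}}E \otimes (\Sigma W \otimes \overline{\mathrm{B}}E)^{\otimes n}$. Therefore
\begin{equation}\label{eq:trivial}
\frac{1}{P^{E \ltimes W}(t)} = \frac{1}{P^E(t)} - t\,W(t).
\end{equation}

\begin{obs}\label{obs:nil}
If $\nil(B) \leq m$, then $H_+(K^B)^{m+1} = 0$. If $\nil(B) \leq 1$, then $B$ is Golod.
\end{obs}

\begin{proof}
The first claim holds because $H(E) \cong H(K^B) \otimes_k \ell$ as algebras. If $(E_+)^2 = 0$, then a choice of representing cycles gives a quasi-isomorphism $\ell \ltimes H_+(E) \to E$. By \eqref{eq:koszul} and \eqref{eq:trivial}, the series $P^B_k(t)$ equals \eqref{eq:serre}.
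\end{proof}

\section{Products of Small Codepth or Small Height Define Golod Rings}\label{sec:golod}

The goal of this section is Theorem A. We first treat the generic product over the integers and specialize it. We then prove the height bound, and finally deal with odd codepth.

\begin{lemma}\label{lem:generic}
Let $U = \ZZ[y_1,\dots,y_r,z_1,\dots,z_s]/(y)(z)$, and let $\cK$ be the Koszul complex of $U$ on all the variables. There are a positively graded free abelian group $H$ and morphisms of DG-algebras
$$\cK \longleftarrow \cK' \longrightarrow \ZZ \oplus H, \qquad \textrm{where } H\cdot H = 0 \textrm{ and } \partial H = 0,$$
which are homotopy equivalences of complexes of abelian groups.
\end{lemma}

\begin{proof}
Let $\cK^j$ be the part of $\cK$ whose coefficients lie in $U_j$. Then $\partial \cK^j \subseteq \cK^{j+1}$ and $\cK^i \cK^j \subseteq \cK^{i+j}$. The ideal $(y)(z) \cong (y) \otimes_\ZZ (z)$ has a linear resolution over $\ZZ[y,z]$, namely the tensor product of two truncated Koszul complexes. Hence $H(\cK)$ is free abelian and, apart from $H_0(\cK) = \ZZ$, it is concentrated in $\cK^1$.

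We can therefore write $\cK^1 = \partial \cK^0 \oplus H \oplus H'$ as graded groups, where $\partial \cK^0 \oplus H$ is the group of cycles. The subcomplex $N = H' \oplus \cK^{\geq 2}$ is exact and contains $(H \oplus N)^2$. Thus $\cK' = \ZZ \oplus H \oplus N$ is a DG-subalgebra with DG-ideal $N$. The inclusion $\cK' \to \cK$ and the projection $\cK' \to \cK'/N$ are quasi-isomorphisms of nonnegative complexes of free abelian groups, and so they are homotopy equivalences.
\end{proof}

\begin{setup}\label{set:product}
Let $I = (a_1,\dots,a_r)$ and $J = (b_1,\dots,b_s)$ be proper ideals of $R$, and put $B = R/IJ$. Let $Y$ be the Koszul complex of $R \otimes_\ZZ U$ on the elements $y_i - a_i$ and $z_j - b_j$. Each $Y_n$ is free over $R$, and $H_0(Y) = B$. Adjoining variables of degree $\geq 2$ to $Y$, we obtain a DG-algebra resolution $F$ of $B$.
\end{setup}

\begin{prop}\label{prop:model}
In the situation of Setup \ref{set:product}, let $C$ be a commutative $R/(I+J)$-algebra. Then $F \otimes_R C$ is linked, by quasi-isomorphisms of DG $C$-algebras that are free in each degree, to a semifree extension
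$$E = \big(C \otimes_\ZZ (\ZZ \oplus H)\big)[X] \qquad \textrm{with $X$ in degrees} \geq 2.$$
In particular, $E_0 = C$, $\partial E_1 = 0$, and $E_1 \cdot E_1 = 0$. Consequently $(E_+)^{m+1} \subseteq E_{\geq 2m+1}$ for all $m$.
\end{prop}

\begin{proof}
The $a_i$ and $b_j$ vanish in $C$, so $Y \otimes_R C = C \otimes_\ZZ \cK$. This algebra agrees with $F \otimes_R C$ in degrees $0$ and $1$. By Lemma \ref{lem:generic}, the morphism $C \otimes_\ZZ \cK' \to F \otimes_R C$ is therefore bijective on $H_0$ and surjective on $H_1$. Remark \ref{rem:semifree}(a) extends it to a quasi-isomorphism
$$(C \otimes_\ZZ \cK')[X] \longrightarrow F \otimes_R C$$
with $X$ in degrees $\geq 2$. Let $E$ be the base change of the source along $\cK' \to \ZZ \oplus H$. The map to $E$ is a quasi-isomorphism by Remark \ref{rem:semifree}(b).

Since $E_1 = C \otimes_\ZZ H_1$, a nonzero product of homogeneous elements of $E_+$ has at most one factor of degree $1$. This gives the last assertion.
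\end{proof}

\begin{prop}\label{prop:even}
In the situation of Setup \ref{set:product}, let $C$ be a commutative $R/(I+J)$-algebra with $\m C \neq C$, and let $m \geq 1$. If $\Tor^R_i(B,C) = 0$ for all $i > 2m$, then $\nil(B) \leq m$.
\end{prop}

\begin{proof}
Take $E$ from Proposition \ref{prop:model}. By hypothesis, the projection
$$E \longrightarrow \overline{E} = E/(E_{>2m} + \partial E_{2m+1})$$
is a quasi-isomorphism, and it kills $(E_+)^{m+1}$. As $\overline{E}$ need not be flat over $C$, we replace it before passing to a field.

Start with the surjection from $G^{(0)} = E/(E_+)^{m+1}$ onto $\overline{E}$. Suppose a surjection $G^{(j)} \to \overline{E}$ has been constructed which is the identity in degree $0$. For each nonzero homogeneous cycle $z$ in its kernel, adjoin a variable $x$ with $\partial x = z$, and send $x$ to $0$. These variables have degree at least $2$, so the positive part of the resulting algebra is a DG-ideal. Factor out its $(m+1)$st power to obtain $G^{(j+1)}$, which again maps onto $\overline{E}$.

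Let $G$ be the direct limit of the $G^{(j)}$. The kernel of $G \to \overline{E}$ is exact by construction, so $E \to G$ is a quasi-isomorphism. As a graded algebra, $G$ is $E[X']/(E[X']_+)^{m+1}$ for some set of variables $X'$. It is therefore free over $C$, on the nonzero monomials with at most $m$ factors taken from $X$, $X'$, and a basis of $H$.

Let $\ell$ be the quotient of $C$ by a maximal ideal containing $\m C$. The quasi-isomorphisms linking $F \otimes_R C$ to $G$ are maps of nonnegative complexes of free $C$-modules, so they remain quasi-isomorphisms after applying $- \otimes_C \ell$. They then link $F \otimes_R \ell$ to the connected algebra $G \otimes_C \ell$, whose positive part has $(m+1)$st power zero.
\end{proof}

To choose $C$, we use the theorem of Hochster and Huneke \cite{hochster-huneke} and Andr\'e \cite{andre} that every complete Noetherian local domain has a balanced big Cohen--Macaulay algebra. This is an algebra in which the maximal ideal generates a proper ideal and on which every system of parameters is a regular sequence. The following consequence is standard.

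\begin{lemma}\label{lem:bigCM}
For every proper ideal $L$ of $R$, there is a commutative $R/L$-algebra $C$ with $\m C \neq C$ whose flat dimension over $R$ is at most $\hgt L$.
\end{lemma}

\begin{proof}
We may assume that $R$ is complete. Choose a prime $\p \supseteq L$ of height $h = \hgt L$, and let $C$ be a balanced big Cohen--Macaulay algebra over $R/\p$. Its flat dimension $n$ over $R$ is finite, and $\Tor_n^R(R/\q,C) \neq 0$ for some prime $\q$. The functor $\Tor^R_n(-,C)$ is left exact, so this module is torsion-free over $R/\q$. Localizing gives $H_n(\mathbf{x};C_\q) \neq 0$, where $\mathbf{x}$ is a regular system of parameters of $R_\q$. In particular $\q \supseteq \p$.

The sequence $\mathbf{x}$ has length $\hgt \q$. On the other hand, $\q$ contains $\hgt \q - h$ elements forming part of a system of parameters of $R/\p$, and these form a regular sequence on $C$. The depth sensitivity of the Koszul complex \cite[Theorem 1.6.16]{bruns-herzog} now gives $n \leq h$.
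\end{proof}

\begin{cor}\label{cor:height}
If $m \geq 1$ and $\hgt(I+J) \leq 2m$, then $\nil(R/IJ) \leq m$.
\end{cor}

\begin{proof}
Combine Proposition \ref{prop:even} with Lemma \ref{lem:bigCM} for $L = I+J$.
\end{proof}

In codepth $2m+1$, one type of product escapes the degree count of Proposition \ref{prop:model}. The next result shows that it vanishes as well.

\begin{prop}\label{prop:top}
In the situation of Setup \ref{set:product}, suppose that $m \geq 1$ and $\pd_R B \leq 2m+1$. Then
$$\Tor_1^R(B,k) \cdot \Tor_2^R(B,k)^m = 0.$$
\end{prop}

\begin{proof}
Let $M$ be the minimal free resolution of $B$. The space $\Tor_1^R(B,k) = IJ/\m IJ$ is spanned by the classes $[ab]$ with $a \in I$ and $b \in J$. If the statement fails, there are such $a$ and $b$, and elements $v_1,\dots,v_m \in M_2$, with
\begin{equation}\label{eq:nonzero}
[ab] \cdot [v_1] \cdots [v_m] \neq 0.
\end{equation}

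Let $Q$ be a DG-algebra resolution of $R/J$ with $Q_0 = R$. For each $g \in J$, choose $e_g \in Q_1$ with $\partial e_g = g$. The module $M_1$ has a basis whose members map to products $a'b'$ with $a' \in I$ and $b' \in J$. Send such a basis element to $a' e_{b'}$, and extend to a map of complexes $\phi \colon M \to Q$ lifting $B \to R/J$. Then $\phi(M_1) \subseteq IQ_1$. Since $M$ is minimal, $\partial \phi(v_j) = \phi(\partial v_j)$ lies in $\m I Q_1$. By the Leibniz rule,
$$w := \phi(v_1) \cdots \phi(v_m) \in Q_{2m} \qquad \textrm{satisfies} \qquad \partial w \in \m I Q.$$

Multiplication by $a$ defines a $B$-linear map $R/J \to B$. Lift it to a map of complexes $\rho \colon Q \to M$. The induced map $\Tor^R(R/J,k) \to \Tor^R(B,k)$ is linear over $\Tor^R(B,k)$, and it sends $[e_b]$ to $[ab]$. Hence it sends $[e_b w]$ to the product \eqref{eq:nonzero}. This means that $\rho(e_b w)$ is part of a basis of $M_{2m+1}$.

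Now let $g \in J$. We have $\rho(e_g e_b w) \in M_{2m+2} = 0$, and applying the differential yields
$$g\,\rho(e_b w) = b\,\rho(e_g w) - \rho(e_g e_b\, \partial w) \in \big((b) + \m I\big)M_{2m+1}.$$
It follows that $J \subseteq (b) + \m I$. The assumption \eqref{eq:nonzero} is symmetric in the two ideals, so also $I \subseteq (a) + \m J$. By Nakayama's lemma $I + J = (a,b)$, an ideal of height at most $2$. Corollary \ref{cor:height} gives $\nil(B) \leq 1$, which contradicts \eqref{eq:nonzero} by Observation \ref{obs:nil}.
\end{proof}

Together with Corollary \ref{cor:height} and Observation \ref{obs:nil}, the following statement completes the proof of Theorem A.

\begin{theorem}\label{thm:codepth}
Let $I$ and $J$ be proper ideals of $R$, and let $m \geq 1$. If $\pd_R R/IJ \leq 2m+1$, then $\nil(R/IJ) \leq m$, and one can take $\ell = k$ in Definition \ref{def:nil}.
\end{theorem}

\begin{proof}
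Take $E$ from Proposition \ref{prop:model} with $C = k$, and let $V_1$ be a complement of $\partial E_2$ in $E_1$. Then
\begin{equation}\label{eq:sub}
E' = k \oplus V_1 \oplus Z_2(E) \oplus E_{\geq 3}
\end{equation}
is a DG-subalgebra whose inclusion is a quasi-isomorphism. Since $H_i(E') = 0$ for $i > 2m+1$, the projection onto $\overline{E} = E'/(E_{>2m+1} + \partial E_{2m+2})$ is also a quasi-isomorphism.

A nonzero product of $m+1$ homogeneous elements of $E'_+$ either has degree greater than $2m+1$ or belongs to $V_1 \cdot Z_2(E)^m$. In the second case it is a boundary, by Proposition \ref{prop:top}. In both cases it vanishes in $\overline{E}$.
\end{proof}

The same model shows that in the next codepth, Golodness of a product can be read off from the Tor-algebra.

\begin{cor}\label{cor:formal}
If $B = R/IJ$ has $\pd_R B \leq 4$, then $K^B$ is linked by quasi-isomorphisms of DG-algebras to its homology. In particular, $B$ is Golod if and only if $H_+(K^B)^2 = 0$.
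\end{cor}

\begin{proof}
With $E'$ as in \eqref{eq:sub}, let $G = E'/(E_{>4} + \partial E_5)$. Choose a complement $V_2$ of the boundaries in $Z_2(G)$. The subalgebra
$$G' = k \oplus V_1 \oplus V_2 \oplus Z_3(G) \oplus G_4$$
is quasi-isomorphic to $G$. Let $D$ be a complement of the cycles in $G_4$. For $v \in V_1$ and $x \in D$ we have $v\,\partial x = -\partial(vx) = 0$, so $D \oplus \partial D$ is an exact DG-ideal of $G'$. The quotient has zero differential, which proves the first claim. If $H_+(K^B)^2 = 0$, it follows that $\nil(B) \leq 1$. The converse holds for every Golod ring.
\end{proof}

\section{On the Abundance of Products with Transcendental Poincar\'e Series}\label{sec:wild}

We now turn to lower bounds. We compute the Koszul complexes of a large family of products, and then show that the family contains algebras as complicated as Anick's example. The last part of the section concerns odd height.

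\begin{setup}\label{set:subst}
Assume that $R$ contains a coefficient field $k$, and let $I$ be a proper ideal. Let $f_1,\dots,f_n$ be a regular sequence in $\m I$. Such a sequence exists whenever $n \leq \hgt I$. Map $T = k[x_1,\dots,x_n]$ to $R$ by $x_i \mapsto f_i$. Given a proper homogeneous ideal $\mfa$ of $T$, put $A = T/\mfa$ and $J = \mfa R \subseteq I$. Write $K^T$ and $K^A$ for the Koszul complexes on $x_1,\dots,x_n$, with $\partial e_i = x_i$, and consider the connected DG-algebra
$$\tau K^A = k \oplus Z_2(K^A) \oplus K^A_{\geq 3}.$$
\end{setup}

In the next proof, part of the homology is split off by representing it in a square-zero ideal. This device is familiar from Levin's work on Golod homomorphisms \cite{levin}.

\begin{theorem}\label{thm:subst}
In the situation of Setup \ref{set:subst}, there is a quasi-isomorphism of DG-algebras
$$\tau K^A \ltimes W \longrightarrow K^{R/IJ}, \qquad \textrm{where } W \cong \Tor^R_{\geq 1}(R/I,k)^{\oplus \mu(\mfa)}$$
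and $\mu(\mfa)$ is the minimal number of generators of $\mfa$. Consequently,
$$\frac{(1+t)^{\dim R}}{P^{R/IJ}_k(t)} = \frac{1}{P^{\tau K^A}(t)} - \mu(\mfa) \sum_{i \geq 1} \dim_k \Tor^R_i(R/I,k)\, t^{i+1}.$$
\end{theorem}

\begin{proof}
Since $f_i \in \m I$, there are $\zeta_i \in IK_1$ with $\partial \zeta_i = f_i$. Sending $e_i$ to $\zeta_i$ defines a morphism of DG-algebras $K^T \to K$. The ring $R$ is flat over $T$, because the $f_i$ form a regular sequence. Thus $K^T \to K$ is a quasi-isomorphism of bounded complexes of flat $T$-modules, and tensoring with $A$ gives a quasi-isomorphism $K^A \to K^{R/J}$.

The ideal $K^T_+$ maps into $IK$, so $\mfa K^T_+$ maps into $IJK$. We obtain a multiplicative map $K^A_+ \to K^{R/IJ}$ which commutes with the differentials on elements of degree $\geq 2$. It restricts to a morphism of DG $k$-algebras
$$\psi \colon \tau K^A \longrightarrow K^{R/IJ} \qquad \textrm{with} \qquad \psi\big((\tau K^A)_+\big) \subseteq I K^{R/IJ}.$$
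Let $\pi \colon K^{R/IJ} \to K^{R/J}$ be the projection. By the first paragraph, $H_i(\pi\psi)$ is bijective for $i \geq 2$. Also $H_1(\pi) = 0$, since $IJ \subseteq \m J$, and $H_1(\tau K^A) = 0$. With $N = J/IJ$, the long exact sequence of $\pi$ therefore gives
$$H_i(K^{R/IJ}) = H_i(\tau K^A) \oplus H_i(N \otimes_R K) \qquad \textrm{for all } i \geq 1.$$

Choose a graded $k$-vector space $W$ of cycles in $N \otimes_R K$ mapping isomorphically onto $H_{\geq 1}(N \otimes_R K)$. In $R/IJ$ we have $IN = 0$, and $N^2 = 0$ because $J \subseteq I$. Hence $\psi$ and the inclusion of $W$ define a morphism of DG-algebras $\tau K^A \ltimes W \to K^{R/IJ}$, and it is a quasi-isomorphism.

By flatness, a minimal presentation of $\mfa$ extends to a presentation of $J$ whose matrix has entries in $(f_1,\dots,f_n) \subseteq I$. So $N \cong (R/I)^{\mu(\mfa)}$, which identifies $W$. The formula follows from \eqref{eq:koszul} and \eqref{eq:trivial}.
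\end{proof}

The choice $\mfa = (x_1,\dots,x_n)$ gives the products that were shown in \cite{vandebogert} to be non-Golod for $n \geq 4$. Here $K^A$ is an exterior algebra with zero differential, so we get a complete description.

\begin{cor}\label{cor:ci}
In the situation of Setup \ref{set:subst}, let $J = (f_1,\dots,f_n)$. Then $K^{R/IJ}$ is quasi-isomorphic to $\big(k \oplus \bigwedge^{\geq 2} k^n\big) \ltimes W$, and so $\nil(R/IJ) \geq \lfloor n/2 \rfloor$. In particular, taking $I = \m$ and $n = \dim R = 2m+2$ gives a product of codepth $2m+2$ and nilpotency $m+1$. \qed
\end{cor}

Next we choose $\mfa$ so as to prescribe the multiplication on classes of degree $2$. If $S$ is a graded commutative ring with $S_0 = k$, let $\widetilde{S}$ denote the DG-algebra with zero differential obtained by placing $S_i$ in homological degree $2i$.

\begin{prop}\label{prop:realize}
Let $S = k \oplus S_1 \oplus S_2$ be a standard graded commutative $k$-algebra with $S_1 \neq 0$. If $k$ has characteristic $2$, assume that every element of $S_1$ has square zero. Then there is a homogeneous ideal $\mfa$ of $T = k[x_1,\dots,x_4]$ such that, for $A = T/\mfa$, there is a quasi-isomorphism $\widetilde{S} \ltimes W' \to \tau K^A$ with $W'$ finite-dimensional.
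\end{prop}

\begin{proof}
Let $v_1,\dots,v_r$ be a basis of $S_1$. By the assumption in characteristic $2$, we can choose $\gamma_{ij} \in S_2$ with $\gamma_{ij} + \gamma_{ji} = v_iv_j$ for all $i$ and $j$. Put $d = 6r$. For $1 \leq i \leq r$, consider the monomials of degree $d$
$$p_i = x_1^{6i}x_2^{d-6i}, \qquad q_i = x_1^{6i-3}x_2^{d-6i+3}, \qquad s_i = x_3^{6i}x_4^{d-6i},$$
and set $\omega_i = p_i\,e_1e_2 + q_i\,e_1e_3 + s_i\,e_3e_4 \in K^T_2$. Then
\begin{align}
\partial \omega_i &= -(x_2p_i + x_3q_i)\,e_1 + x_1p_i\,e_2 + (x_1q_i - x_4s_i)\,e_3 + x_3s_i\,e_4, \label{eq:domega}\\
\omega_i\omega_j &= (p_is_j + p_js_i)\,e_1e_2e_3e_4. \label{eq:omegaprod}
\end{align}
Let $\lambda \colon T_{2d} \to S_2$ be the surjective linear map sending $p_is_j$ to $\gamma_{ij}$ and all other monomials to zero. Define $\mfa$ to be the ideal generated by the $4r$ coefficients in \eqref{eq:domega}, by $\ker \lambda$, and by $T_{2d+1}$.

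No monomial occurring in \eqref{eq:domega} divides any $p_js_l$. For $x_3q_i$ this holds because $q_i \neq p_j$. Each of the others has degree $d+1$ in $x_1,x_2$ or in $x_3,x_4$. Hence $\mfa_{2d} = \ker \lambda$, and $\lambda$ identifies $A_{2d}$ with $S_2$. The $\omega_i$ are cycles in $K^A$, and \eqref{eq:omegaprod} shows that
$$k \ \oplus\ \langle \omega_1,\dots,\omega_r \rangle \ \oplus\ A_{2d}\,e_1e_2e_3e_4$$
is a DG-subalgebra of $\tau K^A$ isomorphic to $\widetilde{S}$.

Give each $e_i$ internal degree $1$. Since $\mfa$ begins in degree $d+1$, the space $H_2(K^A)$ vanishes in internal degrees below $d+2$. In degree $d+2$, it is identified by $[\omega] \mapsto \partial\omega$ with the space of linear syzygies on $\mfa_{d+1}$. We claim that the $[\omega_i]$ form a basis of this space.

Any two of the $3r$ monomials $p_i$, $q_i$, $s_i$ have a least common multiple of degree at least $d+3$. So the sum of the spaces $T_2p_i$, $T_2q_i$, $T_2s_i$ is direct. A linear syzygy thus splits into one relation
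$$l_1(x_2p_i + x_3q_i) + l_2\,x_1p_i + l_3(x_1q_i - x_4s_i) + l_4\,x_3s_i = 0$$
for each $i$, and this relation is equivalent to
$$l_1x_2 + l_2x_1 = 0, \qquad l_1x_3 + l_3x_1 = 0, \qquad l_4x_3 - l_3x_4 = 0.$$
The solutions in linear forms are the scalar multiples of $(-x_1,x_2,x_3,x_4)$. This is the syzygy \eqref{eq:domega}, so the claim is proved.

Complete the $[\omega_i]$ to a basis of $H_2(K^A)$ using homogeneous cycles, and let $W'_2$ be the span of these cycles. Their coefficients have degree at least $d+1$. Since $A_{>2d} = 0$, they annihilate each other and the $\omega_i$. Let $W'_3$ be a space of cycles mapping isomorphically onto $H_3(K^A)$, and let $W'_4$ be a complement of $A_{2d}\,e_1e_2e_3e_4$ in $Z_4(K^A)$. These two spaces annihilate $(\tau K^A)_+$ for degree reasons. With $W' = W'_2 \oplus W'_3 \oplus W'_4$, the inclusion $\widetilde{S} \ltimes W' \to \tau K^A$ is the required quasi-isomorphism.
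\end{proof}

\begin{proof}[Proof of Theorem B]
Let $k_0$ be the prime field of $R$, and let
$$S = k_0[v_1,\dots,v_5]\big/\big((v_1^2,\, v_2^2,\, v_4^2,\, v_5^2,\, v_1v_2,\, v_4v_5,\, v_1v_3 + v_3v_4 + v_2v_5) + (v_1,\dots,v_5)^3\big),$$
with $v_3^2$ added to the relations in characteristic $2$. By \cite[Example 7.1]{anick}, the Poincar\'e series of $S$ is transcendental. Let $P_S(x,y) = \sum_{i,j} \dim \Tor^S_i(k_0,k_0)_j\,x^iy^j$. Since $S_3 = 0$, L\"ofwall's formula \cite{lofwall} gives
$$\frac{1}{P_S(x,y)} = \frac{1+x^{-1}}{H_{S^!}(xy)} - \frac{H_S(-xy)}{x},$$
where $H_S$ and $H_{S^!}$ are the Hilbert series of $S$ and of the quadratic dual of its quadratic part. Setting $(x,y) = (t,1)$ shows that $H_{S^!}(t)$ is transcendental. Hence so is $H_{S^!}(t^3)$, and so is $P^{\widetilde{S}}(t) = P_S(t,t^2)$.

Let $\mfa \subseteq k_0[x_1,\dots,x_4]$ be the ideal provided by Proposition \ref{prop:realize}. Choose a regular sequence $f_1,\dots,f_4$ in $\m I$, and let $J \subseteq I$ be the extension of $\mfa$ along $x_i \mapsto f_i$. Completion does not change $P^{R/IJ}_k(t)$, so we may assume that $R$ has a coefficient field $k \supseteq k_0$. By Theorem \ref{thm:subst} and Proposition \ref{prop:realize}, the algebra $K^{R/IJ}$ is quasi-isomorphic to $(\widetilde{S} \otimes_{k_0} k) \ltimes W''$ for some finite-dimensional $W''$. Therefore
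$$\frac{(1+t)^{\dim R}}{P^{R/IJ}_k(t)} = \frac{1}{P_S(t,t^2)} - t\,W''(t),$$
and $P^{R/IJ}_k(t)$ is transcendental.
\end{proof}

\begin{remark}
If $I$ is a homogeneous ideal of a polynomial ring, the $f_i$ can be chosen to be forms of the same degree. The ideal $J$ is then homogeneous.
\end{remark}

Comparing the two conditions in Theorem A, one might expect that $\hgt(I+J) \leq 2m+1$ is enough. This is not the case, even for $I = J$. The example uses the Frobenius map to produce a minimal syzygy of an ideal that comes from its square.

\begin{prop}\label{prop:odd}
Let $k$ be a field of characteristic $p > 0$, and let $m \geq 1$. There is a homogeneous ideal $I$ of height $2m+1$ in a polynomial ring $R$ over $k$ such that $\nil(R/I^2) = m+1$.
\end{prop}

\begin{proof}
Let $q \geq 3$ be a power of $p$, and put $n = 2q-1$. Let $T = k[x,y,\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n]$, with irrelevant ideal $\mathfrak{n}$. Set $c_1 = x$ and $c_i = y$ for $i \geq 2$, and define
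$$g = \sum_{i=1}^n c_i\alpha_i\beta_i, \qquad L = (g) + (c_i\alpha_i^q,\ c_i\beta_i^q \mid 1 \leq i \leq n).$$
The ideal $L$ lies in $(x,y)$ and contains two coprime monomials, so it has height $2$. The identity
$$g^{q-2} \cdot g^2 = \sum_{i=1}^n c_i^{q-2} \cdot (c_i\alpha_i^q)(c_i\beta_i^q)$$
is a syzygy on generators of $L^2$ with coefficients in $\mathfrak{n}$. It defines a class $u \in \Tor_2^T(T/L^2,k)$. The image of $u$ in $\Tor^T_2(T/L,k)$ is represented by a syzygy on the given generators of $L$ in which $g$ has coefficient $g^{q-1}$.

We claim that this image is nonzero. If it were zero, the syzygy would lie in $\mathfrak{n}$ times the module of syzygies. Then
\begin{equation}\label{eq:ann}
g^{q-1} \in \mathfrak{n}\,(0 :_{\Gamma[x,y]} g), \qquad \textrm{where } \Gamma = k[\alpha,\beta]/(\alpha_i^q,\beta_i^q \mid 1 \leq i \leq n).
\end{equation}
Let $\kappa = k(x,y)$. Grade $\Gamma \otimes_k \kappa$ by $\ZZ^n$, giving $\alpha_i$ the $i$th unit vector as its degree and $\beta_i$ the opposite degree. Then $g$ has multidegree zero. A monomial of degree at most $2q-2$ in $\alpha,\beta$ has a multidegree with some coordinate, say the $j$th, equal to zero. The component of that multidegree has the form $M[\sigma]/\sigma^qM[\sigma]$, where $\sigma = \alpha_j\beta_j$ and $M$ involves only the other variables. On $M[\sigma]$, the element $g$ acts as $c_j\sigma + g'$, where $g'$ is an endomorphism of $M$ with $(g')^q = 0$. Thus $M[\sigma] = \bigoplus_{i \geq 0} g^iM$ and $g^q = c_j^q\sigma^q$. The component is therefore $\bigoplus_{i<q} g^iM$, and the kernel of $g$ on it is $g^{q-1}M$.

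It follows that, in degrees at most $2q-2$ in $\alpha,\beta$, the annihilator of $g$ in $\Gamma \otimes_k \kappa$ is $\kappa\, g^{q-1}$. Both $x^{q-1}$ and $y^{q-1}$ occur as coefficients of $g^{q-1}$. So in the same degrees, the annihilator of $g$ in $\Gamma[x,y]$ is the free module $k[x,y]\,g^{q-1}$. This contradicts \eqref{eq:ann} and proves the claim.

Now let $T'$ be the tensor product of $m$ copies of $T$, and let $L'$ be the sum of the corresponding copies of $L$. The copies of $u$ give classes $u_1,\dots,u_m$ in the Koszul homology of $T'/(L')^2$. By the claim and the K\"unneth formula, their product has nonzero image in the Koszul homology of $T'/L'$.

Put $R = T'[z]$ and $I = L'R + (z)$, an ideal of height $2m+1$. Then $R/I^2 = T'/(L')^2 \oplus (T'/L')z$. Let $e_z$ be the Koszul variable with $\partial e_z = z$, and give $z$ and $e_z$ weight one. The weight two summand of the Koszul complex of $R/I^2$ is $ze_z$ times the Koszul complex of $T'/L'$. Hence $[ze_z]\,u_1 \cdots u_m \neq 0$, and $\nil(R/I^2) \geq m+1$ by Observation \ref{obs:nil}. Equality follows from Corollary \ref{cor:height}.
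\end{proof}

For a fixed ideal $I$, the products $IJ$ with $J \subseteq I$ are thus all Golod when $\hgt I \leq 2$. Over a field, they include rings with transcendental Poincar\'e series when $\hgt I \geq 4$. In height $3$, our only non-Golod examples are homogeneous squares, and by \cite{herzog-huneke} these have no counterpart in characteristic zero.

\begin{question}
Let $I$ and $J$ be proper homogeneous ideals in a polynomial ring over a field of characteristic zero, with $\hgt(I+J) = 3$. Is $IJ$ Golod?
\end{question}

It would also be interesting to know whether Proposition \ref{prop:model} records the only restriction on products when the dimension is allowed to grow.

\begin{question}
Let $E$ be a finite-dimensional connected DG-algebra over a field of characteristic zero, with $E_1 \cdot E_1 = 0$. Is $E \ltimes W$ quasi-isomorphic to $K^{R/IJ}$ for some $W$, $R$, $I$, and $J$?
\end{question}

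\end{document}
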